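\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\cut}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
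\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fr}{\mathcal{F}_\varrho}
\newcommand{\Kr}{\mathcal{K}_\varrho}
\newcommand{\Jr}{\mathcal{J}_\varrho}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}
\newcommand{\cspn}{\mathop{\overline{\rm span}}}
\renewcommand\qedsymbol{$\blacksquare$}

\begin{document}
\title[Quotients of Asplund spaces with norming M-bases]{The quotients of Asplund spaces\\ with norming Marku\v{s}evi\v{c} bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space is a quotient of an Asplund space with a norming Marku\v{s}evi\v{c} basis if and only if it is Asplund and generated by at most $\omega_1$ weakly compact sets. Thus the implication conjectured by Godefroy, and disproved by H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'{c}, fails by exactly one cardinal. The spaces we construct are duals with the Radon--Nikod\'ym property. One of them is an $\ell_2$-saturated counterexample all of whose duals are Asplund; another one has a subspace with no norming Marku\v{s}evi\v{c} basis.
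\end{abstract}
\maketitle

\section{Introduction}

Ever since the work of Amir and Lindenstrauss \cite{AL} on weakly compactly generated (WCG) spaces, Marku\v{s}evi\v{c} bases (M-bases) have served to classify non-separable Banach spaces. A model result says that a space has a shrinking M-basis precisely when it is Asplund and WCG, \cite[Theorem 6.3]{HMVZ}. Norming M-bases are much harder to place. They exist in every $\ell_1(\Gamma)$, so that every Banach space is a quotient of a space with such a basis. Godefroy expected the Asplund property to change the picture entirely (see \cite{AP} and \cite[p.~211]{HMVZ}).

\begin{problem}[Godefroy]\label{Pb: Godefroy}
Is every Asplund space with a norming M-basis WCG?
\end{problem}

H\'ajek, Russo, Somaglia, and Todor\v{c}evi\'{c} \cite[Theorem A]{HRST} gave a counterexample, with a $1$-norming M-basis. It has density $\omega_1$ and is a subspace of $\C(\Kr)$ for a scattered compact space $\Kr$; hence it is $c_0$-saturated. Later, Russo and Somaglia \cite{RS}, extending a result of \cite{AP}, showed that no space with a norming M-basis contains $\C([0,\omega_1])$, while H\'ajek and Russo \cite{HR} answered Problem \ref{Pb: Godefroy} positively for spaces with countable Szlenk index. The paper \cite{HR} also surveys the subject.

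These results do not tell how far from WCG a counterexample can be. A natural measure, studied by Avil\'es \cite{Av}, is the number of weakly compact sets needed to generate the space. Our main result gives the optimal bound for this number and shows that, as far as quotients are concerned, the bound is the only trace left by the basis.

\begin{mainth}\label{MTh: A}
The following conditions on a Banach space $\Y$ are equivalent:
\begin{enumerate}[\rm (i)]
\item $\Y$ is Asplund and generated by at most $\omega_1$ weakly compact sets;
\item $\Y$ is isometric to a quotient of an Asplund space $\X$ with a $1$-norming M-basis;
\item $\Y$ is isomorphic to a quotient of an Asplund space with a countably norming M-basis;
\item $\Y$ is Asplund and has a linearly dense subset $G$ such that each functional in $\Y^*$ is non-zero on at most $\omega_1$ elements of $G$.
\end{enumerate}
Moreover, the space $\X$ in {\rm(ii)} can be chosen so that it is not WCG, has density $\max\{\dens\Y,\omega_1\}$, and is the dual of a WCG Asplund space. In particular, $\X$ and $\X^*$ then have the Radon--Nikod\'ym property.
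\end{mainth}

Consequently, \emph{every} Asplund space of density at most $\omega_1$ is a quotient of an Asplund space with a $1$-norming M-basis. This is false for density $\omega_2$: the space $\C([0,\eta])$ is such a quotient exactly when $\eta<\omega_2$ (Corollary \ref{Cor: ordinals}). In the opposite direction, an Asplund space with a norming M-basis is always generated by $\omega_1$ weakly compact sets, however large its density is.

Already for one-dimensional $\Y$ the construction strengthens the main theorem of \cite{HRST}. It yields a counterexample that is close to being reflexive, and we show that one cannot come closer in terms of the operation $\X\mapsto\X^{**}/\X$.

\begin{mainth}\label{MTh: B}
Write $\mathsf R(\X)=\X^{**}/\X$.
\begin{enumerate}[\rm (i)]
\item There is a Banach space $\Jr$ with a $1$-norming Auerbach basis such that $\Jr$ is not WCG, $\Jr$ and all its successive duals are Asplund, $\Jr$ is $\ell_2$-saturated, and $\mathsf R(\mathsf R(\Jr))$ is isomorphic to $\ell_2(\omega_1)$.
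\item If $\X$ is an Asplund space with a norming M-basis and $\mathsf R(\X)$ is reflexive, or merely weakly Lindel\"of determined, then $\X$ is WCG.
\end{enumerate}
\end{mainth}

The kernels of our quotient maps are of interest as well. Kubi\'s \cite{Ku} proved that the existence of a countably norming M-basis is not inherited by subspaces. The same question for norming M-bases is recorded as open in \cite[Section 6]{HR}. It has a negative answer even among Asplund spaces.

\begin{mainth}\label{MTh: C}
Some Asplund space of density $\omega_1$ with a $1$-norming M-basis has a subspace with no norming, and even no countably norming, M-basis.
\end{mainth}

Our construction has two sources. From \cite{HRST} we take the compact space $\Kr$ and the idea that the density of its finite members makes the coordinate functionals norming. The norm is a square variation in the tradition of James; its closest relatives are Lindenstrauss' space \cite{Li}, which maps onto a prescribed separable space, Bellenot's $J$-sums \cite{Be}, and Edgar's long James space \cite{Ed}.

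Section \ref{Sec: prelim} collects the known results that we use, and Section \ref{Sec: construction} contains the construction. Theorem \ref{MTh: A} is proved in Section \ref{Sec: A}, and Theorems \ref{MTh: B} and \ref{MTh: C} in Section \ref{Sec: BC}. All arguments are in ZFC.

\section{Preliminary definitions and results}\label{Sec: prelim}

\subsection{General conventions}
The scalar field $\KK$ is $\mathbb R$ or $\mathbb C$, and subspaces are closed. A family of sets \emph{generates} a Banach space if its union is linearly dense. A space is \emph{$E$-saturated} if each of its infinite-dimensional subspaces contains an isomorphic copy of $E$. For clubs, stationary sets, and diagonal intersections see \cite[Chapter 8]{Je}.

An \emph{M-basis} of $\X$ is a biorthogonal system $\{x_\gamma;x^*_\gamma\}_{\gamma\in\Gamma}$ whose vectors are linearly dense and whose functionals separate points. It is \emph{Auerbach} if $\|x_\gamma\|=\|x_\gamma^*\|=1$ for all $\gamma$. The \emph{support} of $\psi\in\X^*$ is $\supp\psi=\{\gamma\colon\psi(x_\gamma)\neq0\}$. A subspace $\D$ of $\X^*$ is \emph{$\lambda$-norming} if $\sup_{\p\in B_\D}|\p(x)|\geq\lambda\|x\|$ for all $x\in\X$. The M-basis is \emph{$\lambda$-norming} if $\cspn\{x^*_\gamma\}_{\gamma\in\Gamma}$ is $\lambda$-norming, and \emph{shrinking} if this subspace is $\X^*$. It is \emph{countably $\lambda$-norming} if the countably supported functionals form a $\lambda$-norming subspace. When $\lambda$ is omitted, we mean `for some $\lambda>0$'.

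\subsection{Non-separable Banach spaces}
A space $\X$ is \emph{weakly Lindel\"of determined} (WLD) if $(B_{\X^*},w^*)$ embeds in a $\Sigma$-product, that is, in the set of countably supported points of some $\KK^\Gamma$. We shall use the following results.

\begin{enumerate}[\rm (F1)]
\item Each of these conditions is equivalent to $\X$ being Asplund: separable subspaces of $\X$ have separable duals; $\X^*$ has the Radon--Nikod\'ym property (RNP); every non-empty bounded subset of $\X^*$ has non-empty relatively $w^*$-open subsets of arbitrarily small diameter. They pass to subspaces and quotients, and they imply that $B_{\X^*}$ is the norm-closed convex hull of its extreme points. See \cite[\S~I.5]{DGZ} and \cite{Ph}.
\item If $W\subseteq B_{\X^*}$ is norm separable and $\|x\|=\max_{w\in W}|w(x)|$ for all $x\in\X$, then $\X^*$ is separable, \cite{Ro}, \cite{Go}.
\item Every WCG space is the closure of the range of an operator defined on a reflexive space, \cite{DFJP}.
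\item A space has a shrinking M-basis if and only if it is Asplund and WCG, if and only if it is Asplund and WLD, \cite[Theorem 6.3]{HMVZ}.
\item WCG spaces and subspaces of WLD spaces are WLD. Moreover, $\Sigma$-products are Fr\'echet--Urysohn: each point in the closure of a set is the limit of a sequence from that set. See \cite{HMVZ} and \cite[Lemma 1.6]{Ka}.
\end{enumerate}

For any M-basis, evaluation on the basis vectors embeds the set of countably supported elements of $(B_{\X^*},w^*)$ in a $\Sigma$-product. In particular, this set is Fr\'echet--Urysohn. We also record two standard facts.

\begin{fact}\label{Fact: not WLD}
Let $(\psi_\beta)_{\beta<\omega_1}$ be a bounded net in $\X^*$ that $w^*$-converges to $\psi$. Suppose that for each $\beta<\omega_1$ there is $x\in\X$ with $\psi(x)\neq0$ and $\psi_\alpha(x)=0$ for all $\alpha\leq\beta$. Then $\X$ is not WLD.
\end{fact}
\begin{proof}
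No sequence in $\{\psi_\beta\}_{\beta<\omega_1}$ $w^*$-converges to $\psi$, so (F5) applies.
\end{proof}

\begin{fact}\label{Fact: closed sets}
Let $\{x_\gamma;x_\gamma^*\}_{\gamma\in\Gamma}$ be a countably $\lambda$-norming M-basis of $\X$. One can assign to each finite $s\subseteq\Gamma$ a countable set $h(s)\subseteq\Gamma$ so that the following holds. If $A\subseteq\Gamma$ is \emph{$h$-closed}, meaning that $h(s)\subseteq A$ for all finite $s\subseteq A$, then there is a projection $\Pi_A$ on $\X$, with $\|\Pi_A\|\leq1/\lambda$, that fixes $x_\gamma$ for $\gamma\in A$ and annihilates $x_\gamma$ for $\gamma\notin A$.
\end{fact}
\begin{proof}
Choose a countable set $N_s\subseteq B_{\X^*}$ of countably supported functionals such that $\lambda\|y\|\leq\sup_{\p\in N_s}|\p(y)|$ for $y\in\spn\{x_\gamma\}_{\gamma\in s}$. Let $h(s)$ be the union of their supports. If $A$ is $h$-closed, $s\subseteq A$, $y$ is as above, and $z\in\spn\{x_\gamma\}_{\gamma\notin A}$, then $N_s$ annihilates $z$. Hence $\lambda\|y\|\leq\|y+z\|$.
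\end{proof}

\subsection{A compact family of sets}
The power set of $\omega_1$ carries the topology of $\{0,1\}^{\omega_1}$. An \emph{interval} is a set $[\alpha,\beta)$, possibly empty, with $\alpha,\beta\leq\omega_1$. The following is part of \cite[Theorem B]{HRST}, where it is obtained from Todor\v{c}evi\'{c}'s $\varrho$-functions.

\begin{theorem}[\cite{HRST}]\label{Th: HRST}
There is a family $\Fr$ of finite subsets of $\omega_1$ whose closure $\Kr$ is scattered, has $[0,\omega_1)$ as an element, and has no infinite elements other than intervals $[0,\alpha)$.
\end{theorem}

We work with the larger family
$$\LL:=\{A\cap I\colon A\in\Kr,\ I\text{ is an interval}\}.$$

\begin{lemma}\label{Lemma: L}
The family $\LL$ is compact and scattered. Moreover:
\begin{enumerate}[\rm (i)]
\item $\LL$ contains all intervals and is stable under intersection with intervals;
\item each element of $\LL$ is a finite set or an interval;
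\item if $A\in\LL$ and $s\subseteq\omega_1$ is finite, there is a finite $F\in\LL$ with $A\cap s\subseteq F\subseteq A$.
\end{enumerate}
\end{lemma}
\begin{proof}
$\LL$ is the image of the scattered compact space $\Kr\times[0,\omega_1]^2$ under the continuous map $(A,\alpha,\beta)\mapsto A\cap[\alpha,\beta)$, so it is compact and scattered. Items (i) and (ii) follow from Theorem \ref{Th: HRST}. In (iii) we may assume that $A$ is an interval. Since $[0,\omega_1)\in\overline{\Fr}$, some $F'\in\Fr$ contains $s$; take $F=F'\cap A$.
\end{proof}

\section{The construction}\label{Sec: construction}

Throughout this section $\Y\neq\{0\}$ is an Asplund space, $(R_\alpha)_{\alpha<\omega_1}$ are reflexive spaces, and $T_\alpha\colon R_\alpha\to\Y$ are operators of norm at most $1$ such that
\begin{equation}\label{Eq: dense}
\bigcup_{\beta\leq\alpha<\omega_1}T_\alpha(B_{R_\alpha})\ \text{ is dense in }B_\Y,\text{ for every }\beta<\omega_1.
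\end{equation}
Let $\X_{00}$ be the algebraic direct sum of the spaces $R_\alpha$. For $x=(x_\alpha)\in\X_{00}$ and $A\subseteq\omega_1$, let $P_Ax$ be obtained from $x$ by setting the coordinates outside $A$ equal to $0$. Put
$$Qx:=\sum_\alpha T_\alpha x_\alpha,\qquad |x|:=\max\Big\{\|Qx\|,\ \max_\alpha\|x_\alpha\|\Big\}.$$

\begin{definition}
The space $\X$ is the completion of $\X_{00}$ under the norm
$$\|x\|:=\sup\bigg\{\Big(\sum_{k=1}^n|P_{A_k}x|^2\Big)^{1/2}\colon n\geq1,\ A_1,\dots,A_n\in\LL\text{ pairwise disjoint}\bigg\}.$$
\end{definition}

We have $|x|\leq\|x\|\leq\sum_\alpha\|x_\alpha\|$. Hence each $R_\alpha$ sits isometrically in $\X$, and $Q$ extends to an operator $Q\colon\X\to\Y$ with $\|Q\|\leq1$. By Lemma \ref{Lemma: L}(i), pairwise disjoint intervals $I_1,\dots,I_m$ satisfy
\begin{equation}\label{Eq: lower}
\sum_{j=1}^m\|P_{I_j}x\|^2\leq\|x\|^2.
\end{equation}
In particular, $P_I$ extends to a contractive projection on $\X$ for every interval $I$. Composing with $P_{\{\alpha\}}$, we regard $R_\alpha^*$ as a subspace of $\X^*$. Finally, we set
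$$\D:=\cspn\bigcup_{\alpha<\omega_1}R_\alpha^*\subseteq\X^*,\qquad \X^\beta:=P_{[\beta,\omega_1)}\X\quad(\beta<\omega_1).$$

\begin{theorem}\label{Th: construction}
The space $\X$ has the following properties:
\begin{enumerate}[\rm (i)]
\item for every $\beta<\omega_1$, $Q$ maps the open unit ball of $\X^\beta$ onto that of $\Y$;
\item $\X$ is not WLD;
\item $\X$ is Asplund;
\item the canonical map $\X\to\D^*$ is a surjective isometry;
\item $\X$ has a $1$-norming M-basis, and $\D$ is WCG and Asplund.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By \eqref{Eq: dense}, $Q(B_{\X^\beta})$ is a dense subset of $B_\Y$. The iteration from the proof of the open mapping theorem gives the assertion.\smallskip

(ii) Take $y^*\in\Y^*\setminus\{0\}$ and let $\psi=Q^*y^*$ and $\psi_\beta=\psi\circ P_{[0,\beta)}$. This bounded net converges to $\psi$ pointwise on $\X_{00}$, hence in the $w^*$-topology. For $\alpha\leq\beta$ the functional $\psi_\alpha$ vanishes on $\X^\beta$, whereas $\psi$ does not, by (i). Thus Fact \ref{Fact: not WLD} applies.\smallskip

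(iii) Let $B$ be the dual unit ball of the normed space $(\X_{00},|\cdot|)$, with its $w^*$-topology. For $\p\in B$ and $A\in\LL$, the functional $\p\circ P_A$ extends to an element of $B_{\X^*}$. Let $\Omega$ consist of all sequences $(a_k,A_k,\p_k)_{k\geq1}$ in $[0,1]\times\LL\times B$ such that
$$a_1\geq a_2\geq\dots,\qquad\sum_k a_k^2\leq1,\qquad A_k\cap A_l=\emptyset\quad(k\neq l).$$
These conditions are closed, so $\Omega$ is compact in the product topology. By the Cauchy--Schwarz inequality,
$$\Big\|\sum_{k=m}^n a_k\,\p_k\circ P_{A_k}\Big\|\leq\Big(\sum_{k=m}^na_k^2\Big)^{1/2}.$$
Therefore, for each element of $\Omega$, the series
\begin{equation}\label{Eq: w}
w=\sum_{k=1}^\infty a_k\,\p_k\circ P_{A_k}
\end{equation}
converges \emph{in norm} to some $w\in B_{\X^*}$. Denote by $W$ the set of all these $w$.

\begin{claim}\label{Claim: W}
$W$ is $w^*$-compact and $\|x\|=\max_{w\in W}|w(x)|$ for every $x\in\X$.
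\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: W}]\renewcommand\qedsymbol{$\square$}
Fix $x\in\X_{00}$. The map $A\mapsto P_Ax$ is locally constant, so each term $a_k\p_k(P_{A_k}x)$ is a continuous function on $\Omega$. Since $a_k\leq k^{-1/2}$ and the sets $A_k$ are disjoint,
$$\sum_{k\geq n}|a_k\p_k(P_{A_k}x)|\leq n^{-1/2}\sum_\alpha\|x_\alpha\|.$$
Thus the series for $w(x)$ converges uniformly on $\Omega$, and $w(x)$ is continuous on $\Omega$. As $W$ is bounded and $\X_{00}$ is dense, $(W,w^*)$ is a continuous image of $\Omega$.

Next, let $A_1,\dots,A_n\in\LL$ be disjoint and ordered so that the numbers $b_k=|P_{A_k}x|$ are non-increasing. Choose $\p_k\in B$ with $\p_k(P_{A_k}x)=b_k$, take $(a_k)_{k\leq n}$ proportional to $(b_k)_{k\leq n}$, and let $(a_k,A_k,\p_k)=(0,\emptyset,0)$ for $k>n$. This gives $w\in W$ with $w(x)=(\sum_k b_k^2)^{1/2}$. Hence $\|x\|=\sup_{w\in W}|w(x)|$ on $\X_{00}$ and, by density, on $\X$. The supremum is attained by compactness.
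\end{proof}

Every separable subspace of $\X$ lies in the closure $E$ of an algebraic sum $E_{00}=\bigoplus_{\alpha<\delta}R'_\alpha$, where $\delta<\omega_1$ and $R'_\alpha$ is a separable subspace of $R_\alpha$. It suffices to show that $E^*$ is separable. The space $\Y_0=\overline{Q(E_{00})}$ is separable, and $x\mapsto(Qx,x)$ embeds $(E_{00},|\cdot|)$ isometrically in
$$\Y_0\oplus_\infty\Big(\bigoplus_{\alpha<\delta}R'_\alpha\Big)_{c_0}.$$
Since $\Y$ is Asplund, it follows that $(E_{00},|\cdot|)^*$ is separable. For each $A\in\LL$, the rule $\p\mapsto\p\circ P_A$ defines a contraction from $(E_{00},|\cdot|)^*$ to $E^*$, which depends only on $A\cap[0,\delta)$. By Lemma \ref{Lemma: L}(ii), there are only countably many such traces. Thus the ranges of these contractions generate a separable subspace of $E^*$. It contains $w\cut_E$ for every $w\in W$, because \eqref{Eq: w} converges in norm. Claim \ref{Claim: W} and (F2) now show that $E^*$ is separable.\smallskip

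(iv) Let $x\in\X_{00}$ and let $A_1,\dots,A_n\in\LL$ be disjoint. Lemma \ref{Lemma: L}(iii) yields finite sets $F_k\in\LL$ with $F_k\subseteq A_k$ and $P_{F_k}x=P_{A_k}x$. The sets $F_k$ are disjoint, so, as in the claim, some $w=\sum_{k\leq n}a_k\,\p_k\circ P_{F_k}$ in $B_{\X^*}$ satisfies $w(x)=(\sum_k|P_{A_k}x|^2)^{1/2}$. As each $F_k$ is finite, $w\in\D$. Hence $\D$ is $1$-norming, and we may view $\X$ as a closed subspace of $\D^*$.

Now let $u\in\D^*$. For every interval $I$ we have $P_I^*\D\subseteq\D$, so we can define $u_I\in\D^*$ by $u_I(d)=u(P_I^*d)$. If $I_1,\dots,I_m$ are disjoint intervals and $d_j\in\D$, then \eqref{Eq: lower} gives $\|\sum_jP_{I_j}^*d_j\|\leq(\sum_j\|d_j\|^2)^{1/2}$. By duality,
\begin{equation}\label{Eq: lower dual}
\sum_{j=1}^m\|u_{I_j}\|^2\leq\|u\|^2.
\end{equation}
We check by induction that $u_{[0,\beta)}\in\X$ for all $\beta\leq\omega_1$, the case $\beta=0$ being trivial. By reflexivity $u_{\{\beta\}}\in R_\beta$, which settles the successor step. Let $\beta$ be a limit ordinal. The net $(u_{[0,\alpha)})_{\alpha<\beta}$ is Cauchy: otherwise there would be $\e>0$ and infinitely many disjoint intervals $I$ with $\|u_I\|\geq\e$, against \eqref{Eq: lower dual}. Its limit belongs to $\X$ and agrees with $u_{[0,\beta)}$ on every $R_\alpha^*$, hence on $\D$. For $\beta=\omega_1$ we obtain $u\in\X$.\smallskip

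(v) By (F4), each $R_\alpha$ has a shrinking M-basis. The union of these bases is a biorthogonal system whose vectors are linearly dense in $\X$ and whose functionals are linearly dense in $\D$. By (iv), it is a $1$-norming M-basis of $\X$. Exchanging vectors and functionals, we get a shrinking M-basis of $\D$, and we apply (F4) again.
\end{proof}

\begin{remark}\label{Rmk: basis}
If $R_\alpha=\KK$ for every $\alpha$, the unit vectors $(e_\alpha)_{\alpha<\omega_1}$ and the coordinate functionals form a $1$-norming Auerbach basis. By \eqref{Eq: lower}, $(e_\alpha)_{\alpha<\omega_1}$ is also a bimonotone long Schauder basis.
\end{remark}

\begin{remark}\label{Rmk: dual}
The set $W$ is stable under multiplication by unimodular scalars. So, by Claim \ref{Claim: W}, its $w^*$-closed convex hull is $B_{\X^*}$, and by Milman's theorem $W$ contains the extreme points of $B_{\X^*}$. Thus (F1) gives
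\begin{equation}\label{Eq: ball}
B_{\X^*}=\overline{\rm conv}^{\|\cdot\|}\,W.
\end{equation}
Apply the Hahn--Banach theorem to the embedding $x\mapsto(Qx,x)$ of $(\X_{00},|\cdot|)$ in $\Y\oplus_\infty(\bigoplus_\alpha R_\alpha)_{c_0}$. It shows that every $\p\in B$ has the form $Q^*y^*+d$, with $y^*\in B_{\Y^*}$ and $d\in\D$. Since $\p\circ P_A\in\D$ for finite $A$, we conclude that
\begin{equation}\label{Eq: dual}
\X^*=\cspn\big(\D\cup\{P_I^*Q^*y^*\colon y^*\in\Y^*,\ I\text{ is an interval}\}\big).
\end{equation}
\end{remark}

\section{The proof of Theorem \ref{MTh: A}}\label{Sec: A}

Besides the construction, we need two results that together bound the number of weakly compact generators.

\subsection{The size of supports}
Baumgartner and Taylor \cite{BT} showed that a club of countable subsets of $\omega_2$ has at least continuum many elements. The next proposition is inspired by this fact: on $\omega_2$ coordinates, Fact \ref{Fact: closed sets} produces more projections than an Asplund space can have.

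\begin{proposition}\label{Prop: supports}
Let $\{x_\gamma;x_\gamma^*\}_{\gamma\in\Gamma}$ be a countably norming M-basis of an Asplund space $\X$. Then $|\supp\psi|\leq\omega_1$ for every $\psi\in\X^*$.
\end{proposition}
\begin{proof}
Normalise so that $\|x_\gamma\|=1$, and suppose that $|\supp\psi|\geq\omega_2$. After relabelling, we may assume that $\omega_2\subseteq\Gamma$ and that $|\psi(x_\xi)|\geq\e$ for some $\e>0$ and all $\xi<\omega_2$.

Let $h$ be as in Fact \ref{Fact: closed sets} and write $\widehat A$ for the smallest $h$-closed superset of $A$. Then $|\widehat A|\leq\max\{|A|,\omega\}$, and the operation $A\mapsto\widehat A$ commutes with increasing unions. Hence the ordinals $\delta<\omega_2$ with $\widehat{[0,\delta)}\cap\omega_2=[0,\delta)$ form a club. Let $S$ be the stationary set of its elements of cofinality $\omega$. For $\delta\in S$, pick a countable cofinal set $c_\delta\subseteq[0,\delta)$ and put
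$$A_\delta:=\widehat{c_\delta},\qquad\psi_\delta:=\psi\circ\Pi_{A_\delta}.$$
Note that $A_\delta\cap\omega_2$ is a countable cofinal subset of $[0,\delta)$, and that all the functionals $\psi_\delta$ lie in a $w^*$-compact ball $K$.

Call $U\subseteq K$ \emph{large} if $\{\delta\in S\colon\psi_\delta\in U\}$ is stationary. Let $N$ be the set of points of $K$ all of whose $w^*$-neighbourhoods in $K$ are large. A finite union of sets that are not large is not large. So, by compactness, every large $w^*$-closed set meets $N$; in particular, $N\neq\emptyset$. By (F1), there are $\p\in N$ and a $w^*$-closed neighbourhood $U$ of $\p$ in $K$ with $\diam(U\cap N)<\e/2$. For $\xi<\omega_2$, the $w^*$-closed set
$$U_\xi:=\{\chi\in U\colon|\chi(x_\xi)-\p(x_\xi)|\geq\e/2\}$$
misses $N$. Hence there is a club $C_\xi\subseteq\omega_2$ such that $\psi_\delta\notin U_\xi$ for $\delta\in S\cap C_\xi$. Since $U$ is large and a diagonal intersection of clubs is a club, the set
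$$S':=\{\delta\in S\colon\psi_\delta\in U\text{ and }\delta\in C_\xi\text{ for all }\xi<\delta\}$$
is stationary.

If $\delta\in S'$ and $\xi<\delta$, then $|\psi_\delta(x_\xi)-\p(x_\xi)|<\e/2$. Moreover, $|\psi_\delta(x_\xi)|\geq\e$ for $\xi\in A_\delta$, while $\psi_\delta(x_\xi)=0$ for $\xi\notin A_\delta$. Therefore the set $A:=\{\xi<\omega_2\colon|\p(x_\xi)|>\e/2\}$ satisfies
$$A\cap[0,\delta)=A_\delta\cap\omega_2\qquad(\delta\in S').$$
It follows that $A$ is unbounded in $\omega_2$ and that all its bounded subsets are countable. This is impossible, as an unbounded subset of $\omega_2$ has order type $\omega_2$.
\end{proof}

\subsection{From supports to weakly compact sets}
Our next aim is to move one cardinal up the theorem that WLD Asplund spaces are WCG, which goes back to Fabian \cite{Fa} and Valdivia \cite{Va}. We use a variant of the Asplund generators of C\'uth and Fabian \cite{CF}, and we include a proof.

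\begin{lemma}\label{Lemma: generator}
Let $\X$ be Asplund. One can assign to each finite $s\subseteq\X$ a countable set $\Phi(s)\subseteq B_{\X^*}$ so that, for every $H\subseteq\X$, the restrictions of the elements of
$$\Phi[H]:=\bigcup\{\Phi(s)\colon s\subseteq H\text{ finite}\}$$
are norm dense in the unit ball of $(\cspn H)^*$.
\end{lemma}
\begin{proof}
Fix $n\geq1$. Removing small relatively $w^*$-open sets one at a time, as (F1) permits, we obtain a decreasing transfinite sequence $(K^n_\xi)$ of $w^*$-compact sets. It starts with $B_{\X^*}$, ends with $\emptyset$, is given by intersections at limit stages, and satisfies $\diam(K^n_\xi\setminus K^n_{\xi+1})\leq1/n$. If $U\subseteq B_{\X^*}$ is non-empty and $w^*$-compact, there is, by compactness, a largest $\xi$ with $U\cap K_\xi^n\neq\emptyset$. Call it $\xi_n(U)$ and choose a point $p_n(U)\in U\cap K^n_{\xi_n(U)}$.

Let $\mathcal U(s)$ be the countable family of non-empty sets of the form
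$$\{\chi\in B_{\X^*}\colon|\chi(x)-q_x|\leq r\text{ for all }x\in s\},$$
where $r>0$ is rational and the $q_x$ belong to a fixed countable dense subset of $\KK$. Define $\Phi(s):=\{p_n(U)\colon n\geq1,\ U\in\mathcal U(s)\}$.

Take $\psi$ in the unit ball of $(\cspn H)^*$ and let $F$ be the non-empty $w^*$-compact set of its extensions in $B_{\X^*}$. Consider the sets displayed above for which $s\subseteq H$ and $|\psi(x)-q_x|<r$ for all $x\in s$. They form a downward directed family of compact sets with intersection $F$. Put $\xi=\xi_n(F)$. Since $F$ misses $K^n_{\xi+1}$, so does some member $U$ of this family. Then $\xi_n(U)=\xi$, and both $p_n(U)$ and $p_n(F)$ lie in $K^n_\xi\setminus K^n_{\xi+1}$. Thus $p_n(U)\in\Phi[H]$ is within $1/n$ of an extension of $\psi$.
\end{proof}

\begin{proposition}\label{Prop: generation}
Let $G$ be a linearly dense subset of an Asplund space $\X$. If each functional in $\X^*$ is non-zero on at most $\omega_1$ elements of $G$, then $\X$ is generated by at most $\omega_1$ weakly compact sets.
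\end{proposition}
\begin{proof}
We argue by induction on $\kappa=|G|$. For $\kappa\leq\omega_1$ singletons suffice, so let $\kappa\geq\omega_2$. Call $H\subseteq G$ \emph{saturated} if every element of $\Phi[H]$ vanishes on $G\setminus H$. Increasing unions of saturated sets are saturated. Closing off in $\omega$ steps, we see that each $H\subseteq G$ lies in a saturated set of cardinality at most $\max\{|H|,\omega_1\}$. So there is an increasing chain $(H_\alpha)_{\alpha\leq\kappa}$ of saturated sets, continuous at limit ordinals, with $H_\kappa=G$ and $|H_\alpha|\leq\max\{|\alpha|,\omega_1\}$. For $\alpha<\kappa$ put $E_\alpha:=\cspn(H_{\alpha+1}\setminus H_\alpha)$.

\begin{claim}\label{Claim: c0}
For $\psi\in B_{\X^*}$ and $\e>0$, only finitely many $\alpha$ satisfy $\|\psi\cut_{E_\alpha}\|\geq\e$.
\end{claim}
\begin{proof}[Proof of Claim \ref{Claim: c0}]\renewcommand\qedsymbol{$\square$}
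Suppose that $\alpha_0<\alpha_1<\dots$ all do, and let $\beta=\sup_j\alpha_j\leq\kappa$. Lemma \ref{Lemma: generator} gives $\p\in\Phi[H_\beta]$ such that $\psi-\p$ has norm less than $\e$ on $\cspn H_\beta$. By continuity of the chain, $\p\in\Phi[H_{\alpha_j}]$ for some $j$. Then $\p$ vanishes on $E_{\alpha_j}\subseteq\cspn H_\beta$, whence $\|\psi\cut_{E_{\alpha_j}}\|<\e$, a contradiction.
\end{proof}

By the Hahn--Banach theorem, the inductive hypothesis applies to $E_\alpha$ and $H_{\alpha+1}\setminus H_\alpha$. Hence $E_\alpha$ is generated by weakly compact sets $C_{\alpha,\xi}\subseteq B_{E_\alpha}$ ($\xi<\omega_1$). Let
$$C_\xi:=\{0\}\cup\bigcup_{\alpha<\kappa}C_{\alpha,\xi}.$$
By the claim, every weak neighbourhood of $0$ contains $C_{\alpha,\xi}$ for all but finitely many $\alpha$. Therefore $C_\xi$ is weakly compact. The sets $C_\xi$, together with the at most $\omega_1$ singletons from $H_0$, generate $\X$.
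\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{MTh: A}]
The implication (ii)$\Rightarrow$(iii) is trivial, and (iv)$\Rightarrow$(i) is Proposition \ref{Prop: generation}. For (iii)$\Rightarrow$(iv), let $q$ be an operator from an Asplund space with a countably norming M-basis $\{x_\gamma;x_\gamma^*\}_{\gamma\in\Gamma}$ onto $\Y$. Then $\Y$ is Asplund. Proposition \ref{Prop: supports}, applied to the functionals $q^*y^*$, shows that $G=\{qx_\gamma\}_{\gamma\in\Gamma}$ is as required.

It remains to prove (i)$\Rightarrow$(ii) and the final assertions. We may assume that $\Y\neq\{0\}$. Let $(C_\xi)_{\xi<\omega_1}$ be weakly compact sets that generate $\Y$, and put $\Y_\xi=\cspn\bigcup_{\eta\leq\xi}C_\eta$. Being generated by countably many weakly compact sets, $\Y_\xi$ is WCG. By (F3), there are a reflexive space $E_\xi$ and an operator $U_\xi\colon E_\xi\to\Y_\xi$ with dense range. Passing to a subspace of $E_\xi$, we can arrange that $\dens E_\xi\leq\dens\Y$. For $n\geq1$, let $E_{\xi,n}$ be $E_\xi$ with the equivalent norm $\max\{\|U_\xi e\|,\|e\|/n\}$. Then $U_\xi$ is a contraction on $E_{\xi,n}$, and
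$$\bigcup_{\xi,n}U_\xi(B_{E_{\xi,n}})=B_\Y\cap\bigcup_\xi U_\xi(E_\xi)$$
is dense in $B_\Y$. List the pairs $(E_{\xi,n},U_\xi)$ as $(R_\alpha,T_\alpha)_{\alpha<\omega_1}$, repeating each uncountably many times. Then \eqref{Eq: dense} holds, and Theorem \ref{Th: construction} provides the space $\X$. By construction $\dens\X\leq\max\{\dens\Y,\omega_1\}$. Equality holds because $\X$ is non-separable and maps onto $\Y$. Finally, $\X=\D^*$ and $\X^*$ have the RNP by (F1).
\end{proof}

\begin{remark}\label{Rmk: omega1}
When $\dens\Y\leq\omega_1$, one can simply take $R_\alpha=\KK$ and $T_\alpha1=y_\alpha$, where $(y_\alpha)_{\alpha<\omega_1}$ lists a dense subset of $B_\Y$ with each point repeated uncountably many times. Then $\X$ has the basis described in Remark \ref{Rmk: basis}.
\end{remark}

\begin{corollary}\label{Cor: ordinals}
The space $\C([0,\eta])$ is a quotient of an Asplund space with a norming M-basis if and only if $\eta<\omega_2$.
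\end{corollary}
\begin{proof}
For $\eta<\omega_2$, the space is Asplund and has density at most $\omega_1$. For $\eta\geq\omega_2$, it maps onto $\C([0,\omega_2])$, so it suffices to show that $\omega_1$ many WCG subspaces cannot generate the latter space.

Let $E$ be a WCG subspace of $\C([0,\omega_2])$ and consider the $w^*$-continuous map $g(\alpha)=\delta_\alpha\cut_E$, where $\delta_\alpha$ is evaluation at $\alpha$. Given $\beta<\omega_2$, (F5) yields $\alpha_n\in[\beta,\omega_2)$ with $g(\alpha_n)\to g(\omega_2)$. Any cluster point $\alpha$ of $(\alpha_n)$ lies in $[\beta,\omega_2)$ and satisfies $g(\alpha)=g(\omega_2)$. So $\delta_\alpha-\delta_{\omega_2}$ annihilates $E$ for a club of $\alpha<\omega_2$. The conclusion follows, since any $\omega_1$ clubs in $\omega_2$ have a common point.
\end{proof}

\section{Other consequences of the construction}\label{Sec: BC}

\subsection{Proof of Theorem \ref{MTh: B}}
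Let $\Jr$ be the space of Section \ref{Sec: construction} for $\Y=R_\alpha=\KK$ and $T_\alpha={\rm id}$. Write $\sigma_A(x)=\sum_{\alpha\in A}x_\alpha$ for $A\in\LL$ and $x\in\X_{00}$, and extend $\sigma_A$ to $\Jr$ by continuity. Since singletons belong to $\LL$,
$$\|x\|=\sup\bigg\{\Big(\sum_{k=1}^n|\sigma_{A_k}(x)|^2\Big)^{1/2}\colon n\geq1,\ A_1,\dots,A_n\in\LL\text{ pairwise disjoint}\bigg\}.$$

Let $\V$ be the space of functions $f\colon[0,\omega_1]\to\KK$ with $f(0)=0$ and
$$\|f\|_\V:=\sup_{\xi_0<\dots<\xi_n}\Big(\sum_{i=1}^n|f(\xi_i)-f(\xi_{i-1})|^2\Big)^{1/2}<\infty.$$
The continuous functions in $\V$ form the long James space $J$. Edgar \cite{Ed} proved that $J$ and $J^*$ have the RNP, that $J^{**}$ is canonically identified with $\V$, and that $\V$ is isomorphic to $J$.

\begin{proposition}\label{Prop: bidual}
$\Jr^{**}=\Jr\oplus\D^\perp$, and $\D^\perp$ is isometric to $\V$.
\end{proposition}
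\begin{proof}
The decomposition follows from Theorem \ref{Th: construction}(iv). For $u\in\D^\perp$, define
$$f_u(\xi):=u(\sigma_{[0,\omega\cdot\xi)})\qquad(\xi\leq\omega_1).$$
If $A\in\LL$ is finite, then $u(\sigma_A)=0$. If $A=[\omega\cdot\xi+m,\omega\cdot\eta+n)$ with $\xi<\eta$ and $m,n<\omega$, then $u(\sigma_A)=f_u(\eta)-f_u(\xi)$. By Remark \ref{Rmk: dual}, modulo $\D$ the functionals $\p\circ P_A$ ($\p\in B$) are exactly the multiples $c\,\sigma_A$ with $|c|\leq1$. So \eqref{Eq: ball} gives
$$\|u\|=\sup_{w\in W}|u(w)|=\sup\Big(\sum_k|u(\sigma_{A_k})|^2\Big)^{1/2}=\|f_u\|_\V,$$
where the middle supremum runs over finite disjoint families in $\LL$.

To prove surjectivity, for $\xi<\omega_1$ let $z_\xi$ be a $w^*$-cluster point of $(e_{\omega\cdot\xi+n})_{n<\omega}$ in $\Jr^{**}$. Then $z_\xi\in\D^\perp$ and $f_{z_\xi}=1_{(\xi,\omega_1]}$. Given $f\in\V$ and $0=\xi_0<\dots<\xi_n\leq\omega_1$, put
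$$u=\sum_{i=1}^n\big(f(\xi_i)-f(\xi_{i-1})\big)z_{\xi_{i-1}}.$$
The step function $f_u$ takes successively the values $f(\xi_0),\dots,f(\xi_n)$, and it agrees with $f$ at each $\xi_i$. In particular, $\|u\|\leq\|f\|_\V$. By $w^*$-compactness of the balls of $\D^\perp$, some $u\in\D^\perp$ satisfies $f_u=f$ everywhere.
\end{proof}

The next proof follows the usual pattern for James-type spaces.

\begin{proposition}\label{Prop: l2}
The space $\Jr$ is $\ell_2$-saturated.
\end{proposition}
\begin{proof}
Define a contraction $j\colon\Jr\to\C(\LL)$ by $jx(A)=\sigma_A(x)$. Since $\LL$ is scattered, $\C(\LL)$ is $c_0$-saturated, \cite[Theorem 14.26]{FHHMZ}. Having the RNP, $\Jr$ contains no copy of $c_0$. Hence $j$ is strictly singular.

Let $E$ be an infinite-dimensional subspace of $\Jr$, and let $\beta\leq\omega_1$ be least such that $P_{[0,\beta)}\cut_E$ is not strictly singular. As each $P_{\{\alpha\}}$ has rank one, $\beta$ is a limit ordinal. Replace $E$ by the image under $P_{[0,\beta)}$ of an infinite-dimensional subspace on which this projection is an isomorphism. Then $E\subseteq P_{[0,\beta)}\Jr$, and $x\mapsto(P_{[0,\alpha)}x,jx)$ is strictly singular on $E$ for each $\alpha<\beta$.

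We can thus choose inductively $x_n\in E$ and finitely supported unit vectors $y_n$, with supports $s_1<s_2<\dots$ in $[0,\beta)$, such that
$$\|x_n-y_n\|\leq4^{-n},\qquad\|jy_{n+1}\|\leq2^{-n-1}/m_n,\qquad\text{where } m_n=|s_1|+\dots+|s_n|.$$
Let $y=\sum_n c_ny_n$ be a finite sum with $\sum_n|c_n|^2=1$. By \eqref{Eq: lower}, $\|y\|\geq1$. For an upper estimate, take finitely many disjoint sets $A_k\in\LL$, each meeting some $s_n$, and let $n(k)$ be the least such $n$. Then
$$\sigma_{A_k}(y)=c_{n(k)}\sigma_{A_k}(y_{n(k)})+r_k,\qquad|r_k|\leq\sum_{l>n(k)}\|jy_l\|\leq2^{-n(k)}/m_{n(k)}.$$
At most $m_n$ indices $k$ have $n(k)=n$, so $\sum_k|r_k|\leq1$. Also,
$$\sum_k|c_{n(k)}\sigma_{A_k}(y_{n(k)})|^2\leq\sum_n|c_n|^2\|y_n\|^2=1.$$
Hence $\|y\|\leq2$. Consequently $2/3\leq\|\sum_n c_nx_n\|\leq7/3$, and $(x_n)$ spans a copy of $\ell_2$ in $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MTh: B}]
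(i) In view of Theorem \ref{Th: construction}, Remark \ref{Rmk: basis}, and Proposition \ref{Prop: l2}, only the assertions on higher duals remain. By Proposition \ref{Prop: bidual} and Edgar's results, each successive dual of $\Jr$ is isomorphic to a finite direct sum of spaces among $\Jr$, $\Jr^*$, $J$, and $J^*$. So all the duals have the RNP, and therefore all are Asplund.

Moreover, $\mathsf R(\Jr)$ is isomorphic to $J$, whence $\mathsf R(\mathsf R(\Jr))$ is isomorphic to $\V/J$. Let $\Lambda$ be the set of limit ordinals in $(0,\omega_1]$. Functions in $\V$ have left limits, and $f\mapsto(f(\xi)-f(\xi^-))_{\xi\in\Lambda}$ is a contraction from $\V$ to $\ell_2(\Lambda)$ with kernel $J$. It is onto: extending $c\in\ell_2(\Lambda)$ by zero gives a preimage of norm at most $2\|c\|$.\smallskip

(ii) Let $\{x_\gamma;x_\gamma^*\}_{\gamma\in\Gamma}$ be a $\lambda$-norming M-basis of $\X$ with $\|x_\gamma\|=1$, and let $N\subseteq\X^{**}$ be the annihilator of $\{x_\gamma^*\}_{\gamma\in\Gamma}$. For $u\in N$ and $x\in\X$ we have $\|u+x\|\geq\lambda\|x\|$, and thus $\|u\|\leq(1+1/\lambda)\|u+x\|$. So $N$ embeds isomorphically in $\mathsf R(\X)$, and all subspaces of $N$ are WLD.

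Suppose that $\X$ is not WCG. By (F4) it is not WLD, so some $\psi\in\X^*$ has uncountable support. Choose $\e>0$ such that $\Gamma_0=\{\gamma\colon|\psi(x_\gamma)|\geq\e\}$ is uncountable. With $h$ as in Fact \ref{Fact: closed sets}, take an increasing chain $(A_\xi)_{\xi<\omega_1}$ of countable $h$-closed sets such that each $\Gamma_0\cap(A_{\xi+1}\setminus A_\xi)$ is infinite. Let $z_\xi\in\X^{**}$ be a $w^*$-cluster point of a sequence of distinct basis vectors with indices in this set. Then $z_\xi\in N$ and $|z_\xi(\psi)|\geq\e$. The bounded net $\psi_\eta=\psi\circ\Pi_{A_\eta}$ satisfies
$$z_\xi(\psi_\eta)=z_\xi(\psi)\quad(\xi<\eta),\qquad z_\xi(\psi_\eta)=0\quad(\eta\leq\xi).$$
By Fact \ref{Fact: not WLD}, the subspace $\cspn\{z_\xi\}_{\xi<\omega_1}$ of $N$ is not WLD, a contradiction.
\end{proof}

We do not know whether a counterexample to Problem \ref{Pb: Godefroy} can have non-trivial type.

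\subsection{Proof of Theorem \ref{MTh: C}}
We return to the general setting of Section \ref{Sec: construction}. The next argument uses $w^*$-sequentially continuous elements of the bidual, a device due to Semadeni \cite{Se}.

\begin{proposition}\label{Prop: kernel}
If $\Z:=\ker Q$ has a countably norming M-basis, then $\Z$ is complemented in $\X$.
\end{proposition}
\begin{proof}
The functionals in $\X^*$ that vanish on $\Z\cap\X^\beta$ for some $\beta<\omega_1$ form a closed subspace, as countable subsets of $\omega_1$ are bounded. This subspace contains every $R_\alpha^*$. It also contains every $P_I^*Q^*y^*$, because $P_I$ is either zero or the identity on $\X^\beta$ for large $\beta$. By \eqref{Eq: dual}, it is the whole of $\X^*$. Hence every $\psi\in\Z^*$ vanishes on some $\Z\cap\X^\beta$.

Given $x\in\X$ and $\psi\in\Z^*$, choose such a $\beta$. Use Theorem \ref{Th: construction}(i) to find $v\in\X^\beta$ with $Qv=Qx$, and set
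$$\tilde x(\psi):=\psi(x-v).$$
This does not depend on the choices: if $(\beta',v')$ is another one and $\beta\leq\beta'$, then $v-v'\in\Z\cap\X^\beta$. It follows that $x\mapsto\tilde x$ is a linear map from $\X$ to $\Z^{**}$ of norm at most $2$, and that $\tilde z=z$ for $z\in\Z$. One pair $(\beta,v)$ serves for any countable set of functionals, so each $\tilde x$ is $w^*$-sequentially continuous.

Let $\Sigma\subseteq\Z^*$ be the norming subspace of functionals that are countably supported on the given M-basis. The canonical map $\iota\colon\Z\to\Sigma^*$ is an isomorphic embedding. We claim that $\tilde x\cut_\Sigma\in\iota(\Z)$ for every $x\in\X$.

Indeed, $(B_\Sigma,w^*)$ is Fr\'echet--Urysohn, so $\tilde x$ is $w^*$-continuous on it. Given $\e>0$, there is therefore a finite-dimensional $E\subseteq\Z$ with $|\tilde x|\leq\e$ on $B_\Sigma\cap E^\perp$. Extend $\tilde x\cut_{\Sigma\cap E^\perp}$ to $u\in\Sigma^*$ with $\|u\|\leq\e$. Then $\tilde x\cut_\Sigma-u$ vanishes on $\Sigma\cap E^\perp$, so it belongs to $\iota(E)$. Since $\iota(\Z)$ is closed, the claim follows. Now $x\mapsto\iota^{-1}(\tilde x\cut_\Sigma)$ is a bounded projection of $\X$ onto $\Z$.
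\end{proof}

\begin{proof}[Proof of Theorem \ref{MTh: C}]
We use a space of Johnson and Lindenstrauss \cite{JL}. Fix $\omega_1$ infinite subsets of $\omega$ with pairwise finite intersections, and let $\Y\subseteq\ell_\infty$ be generated by their indicator functions and $c_0$. Then $\Y/c_0$ is isometric to $c_0(\omega_1)$. Since being Asplund is a three-space property, $\Y$ is an Asplund space of density $\omega_1$. Moreover, $c_0$ is not complemented in $\Y$, because countably many functionals separate the points of $\Y$, but not those of $c_0(\omega_1)$.

Build $\X$ and $Q\colon\X\to\Y$ as in Remark \ref{Rmk: omega1}, and suppose that $\ker Q$ has a countably norming M-basis. By Proposition \ref{Prop: kernel}, $Q$ has a bounded linear right inverse $L\colon\Y\to\X$. The separable space $L(c_0)$ lies in $P_{[0,\beta)}\X$ for some $\beta<\omega_1$. Then the operator $U=QP_{[0,\beta)}L$ on $\Y$ fixes every vector of $c_0$ and has separable range. Sobczyk's theorem gives a projection of $\overline{U(\Y)}$ onto $c_0$. Its composition with $U$ projects $\Y$ onto $c_0$, a contradiction. Hence $\ker Q$ is the required subspace.
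\end{proof}

\end{document}
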